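\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\FF{\mathbb F}
\def\n{\mathbf N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\tC{\widetilde C}
\def\tH{\widetilde H}
\def\tL{\widetilde L}

\begin{document}

\title{Nikulin surfaces, monodromy and moduli of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_g^{\n}$ be the map that sends a polarized Nikulin surface of genus $g$, together with a smooth hyperplane section $C$, to the point $[C]\in\cM_g$. We prove that it is birational onto its image exactly when $g\geq 9$ in the standard case, and exactly when $g\geq 13$ in the non-standard case. We also settle in every genus the expectation of Knutsen, Lelli-Chiesa and Verra that its general fibre is connected unless the moduli space of Prym curves is dominated. This is true, with the single exception of non-standard surfaces of genus $3$. Both questions are answered for all multiples of the polarization as well. Finally, in all genera in which a general Prym section determines the surface, we reconstruct a Nikulin surface of Picard number nine explicitly from any of its smooth Prym sections.
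\end{abstract}

\maketitle

\section{Introduction}

A basic question about a curve on a complex $K3$ surface is how much of the surface it remembers. Let $\cP_g$ be the moduli space of triples $(Y,H,C)$, with $(Y,H)$ a primitively polarized $K3$ surface of genus $g$ and $C\in|H|$ smooth. The Mukai map $m_g:\cP_g\to\cM_g$ is birational onto its image for $g=11$ and $g\geq13$, while its general fibre has dimension $4,3,1$ for $g=9,10,12$; see \cite{Mu,CLM} and the references in \cite[\S2]{CDS}. In the birational range, a surface of Picard number one can be recovered from a Brill--Noether locus of vector bundles on $C$ \cite{ABS1,Fe}.

This paper deals with the same question for \emph{Nikulin surfaces} $(Y,M,H)$. Here $Y$ contains eight disjoint smooth rational curves, orthogonal to $H$, whose sum is $2M$. The double cover branched along them is the blow-up of a $K3$ surface $S$, and $H$ induces a class $\tH$ on $S$. A smooth $C\in|H|$ carries the $2$-torsion line bundle $\eta=\cO_C(M)$, and the corresponding \'etale double cover is a curve $\tC\in|\tH|$.

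Nikulin surfaces of genus $g$ form one irreducible $11$-dimensional family $\cF_g^{\n,s}$ of \emph{standard} type and, for odd $g$, a second one $\cF_g^{\n,ns}$ of \emph{non-standard} type \cite{vGS,GS}. For $\bullet\in\{s,ns\}$, let $\cP_g^{\n,\bullet}$ parametrize these surfaces together with a smooth $C\in|H|$. Denoting by $\cR_g$ the moduli space of Prym curves $(C,\eta)$, we have the diagram
\[
\xymatrix{
&\cP_g^{\n,\bullet}\ar[ld]\ar[d]_{\chi_g^{\bullet}}\ar[rd]^{m_g^{\n,\bullet}}&\\
\cF_g^{\n,\bullet}&\cR_g\ar[r]&\cM_g.}
\]
The following results are due to Farkas and Verra, and to Knutsen, Lelli-Chiesa and Verra:
\begin{itemize}
\item[(i)] $\chi_g^s$ is dominant exactly for $g\leq7$, $g\neq6$ \cite{FV};
\item[(ii)] $\chi_g^s$ is birational onto its image for $g=7$ and $g\geq9$, and the general fibre of $\chi_8^s$ is a curve \cite[Thm.~1.1]{KLV1};
\item[(iii)] $\chi_g^{ns}$ is birational onto its image for $g\geq13$ \cite[Thm.~1.2]{KLV1}, and has positive dimensional fibres for $g\leq11$ \cite[Thm.~1.1]{KLV2};
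\item[(iv)] $m_g^{\n,s}$ is birational onto its image for $g=11,13$ and $g\geq15$, and so is $m_g^{\n,ns}$ for $g=13$ and $g\geq17$ \cite[Thm.~1.3]{KLV1}.
\end{itemize}
Our first result gives (iv) its optimal range. It shows that, apart from genus $7$, the birationality statements in (ii) and (iii) do not need the datum of $\eta$.

\begin{thm}\label{thm:bir}
The map $m_g^{\n,s}$ is birational onto its image if and only if $g\geq9$. The map $m_g^{\n,ns}$ is birational onto its image if and only if $g\geq13$.
\end{thm}

The new cases are $g=9,10,12,14$ for the standard type and $g=15$ for the non-standard one. In \cite{KLV1}, statement (iv) is obtained by showing that $C$ lies on only one $K3$ surface. This is false for $g=9,10,12$. There the theorem says that a positive dimensional family of $K3$ surfaces through $C$ contains exactly one standard Nikulin surface.

The authors of \cite{KLV1} expect, more generally, that the general fibre of $m_g^{\n,\bullet}$ is connected whenever $\cR_g$ is not dominated, so that a general Nikulin section determines its double cover. We prove this, with one necessary correction.

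\begin{thm}\label{thm:stein}
Let $C$ be general in the image of $m_g^{\n,\bullet}$, and let $\nu$ be the number of line bundles $\eta$ such that $(C,\eta)$ lies in the closure of the image of $\chi_g^\bullet$. Then
\[
\nu=\begin{cases}2^{2g}-1&\text{if }\bullet=s\text{ and }g\in\{2,3,4,5,7\},\\
28&\text{if }\bullet=ns\text{ and }g=3,\\
1&\text{otherwise.}\end{cases}
\]
Whenever $\nu=1$, the general fibre of $m_g^{\n,\bullet}$ is irreducible.
\end{thm}

Statements (ii) and (iii) concern a general curve on a general surface, and their proofs by degeneration give no inverse map. We strengthen them in both respects. Consider the condition
\begin{equation}\tag{$*$}\label{star}
D\cdot\tH\geq 2g-2\quad\text{for every curve }D\subset S.
\end{equation}
It is open in moduli, and it holds whenever $\rk\Pic Y=9$. Set
\[
r:=\lfloor g/2\rfloor\ \text{ (standard case)},\qquad r:=(g+1)/2\ \text{ (non-standard case)}.
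\]

\begin{thm}\label{thm:recon}
Let $(Y,M,H)$ be a Nikulin surface satisfying \eqref{star}, either standard with $g=7$ or $g\geq9$, or non-standard with $g\geq13$. Then, for every smooth $C\in|H|$, the fibre of $\chi_g^\bullet$ through $(Y,M,H,C)$ is a single point.

More precisely, $W^r_{2g-2}(\tC)$ is finite and nonempty, each of its points embeds $\tC$ in $\PP^r$, and in any of these embeddings $S$ is
\begin{itemize}
\item the unique quartic containing $\tC$, if $g=7$;
\item the intersection of the cubics containing $\tC$, if $g=9$;
\item the intersection of the quadrics containing $\tC$, if $g\geq10$ and $Y$ is standard;
\item the intersection of the quadrics occurring in the linear syzygies of $\tC$, if $Y$ is non-standard.
\end{itemize}
\end{thm}

No assumption is made on the other surfaces that might belong to the fibre.

Lastly, we remove the primitivity assumption. For $k\geq2$, define $m_{g,k}^{\n,\bullet}$ like $m_g^{\n,\bullet}$, using smooth curves in $|kH|$.

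\begin{thm}\label{thm:mult}
Let $k\geq2$. The map $m_{g,k}^{\n,\bullet}$ is birational onto its image except in the following eight cases, where its fibres have positive dimension:
\begin{itemize}
\item $\bullet=s$ and $(g,k)\in\{(2,2),(2,3),(2,4),(3,2),(4,2)\}$;
\item $\bullet=ns$ and $(g,k)\in\{(3,2),(3,3),(5,2)\}$.
\end{itemize}
Its general fibre is irreducible if and only if $(g,k)\neq(2,2)$.
\end{thm}

The heart of the paper is the recovery of $\eta$ from $C$, which is done by monodromy. If $\eta$ were not unique, McLaughlin's classification of groups generated by transvections \cite{McL} would force the monodromy group modulo $2$ of the Nikulin locus to be a full symplectic or orthogonal group. In the standard case, every double cover of $C$ would then come from a Nikulin surface. We exclude this by specializing to an elliptic Nikulin surface, on which $C$ becomes a flag curve. In the non-standard case, all theta-characteristics of one parity would move in pencils, and this happens on no curve.

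Several ingredients come from earlier work. The role of invariant theta-characteristics in monodromy modulo $2$ is familiar from \cite{Be}. The special linear series cut on $\tC$ by line bundles on $S$ were studied in \cite{AF,DL}, and Proposition \ref{prop:lift} is a variant of Lelli-Chiesa's lifting theorem \cite[Thm.~1.1]{LC}. The limit linear series computation in \S\ref{ss:flag} is that of Welters and Schwarz \cite{We,Schw}. In genus $7$, a reconstruction from the Prym-canonical curve is given in \cite{FV}. For $g\geq20$, the uniqueness in Theorem \ref{thm:recon} can also be deduced from the bound $37$ on the genus of Fano threefolds, as in \cite[\S2]{CDS}. The counterpart of Theorem \ref{thm:mult} for general $K3$ surfaces is the subject of \cite{CD}.

\vspace{0.3cm}
\noindent{\it Organization of the paper.}
In \S\ref{sec:def} we fix notation and split the problem into two steps. The first, recovering the surface from $(C,\eta)$, occupies \S\ref{sec:recon}, where Theorem \ref{thm:recon} is proved. The monodromy is analysed in \S\ref{sec:mon}. In \S\ref{sec:eta} we recover $\eta$ from $C$ and deduce Theorems \ref{thm:bir}, \ref{thm:stein} and \ref{thm:mult}.

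\section{Nikulin surfaces and their $K3$ covers}\label{sec:def}

\subsection{Definitions and basic facts}\label{ss:def}

\begin{definition}
A \emph{Nikulin surface} of genus $g\geq2$ is a triple $(Y,M,H)$, where $Y$ is a $K3$ surface, $2M\sim N_1+\cdots+N_8$ for disjoint smooth rational curves $N_i$, and $H$ is a primitive nef class with $H^2=2g-2$ and $H\cdot M=0$. Let $\n\subset\Pic Y$ be the sublattice spanned by $M$ and the $N_i$; it is primitive. The surface is \emph{standard} if $\ZZ H\oplus\n$ is primitive too, and \emph{non-standard} if not.
\end{definition}

Write $N_I=\sum_{i\in I}N_i$. In the non-standard case there is a partition $\{1,\dots,8\}=I\sqcup I'$ such that $H-N_I$ and $H-N_{I'}$ are $2$-divisible. Here $(|I|,|I'|)=(4,4)$ if $g\equiv1\bmod4$, and $(|I|,|I'|)=(2,6)$ if $g\equiv3\bmod 4$ \cite[Prop.~2.1, Cor.~2.1]{GS}.

Let $\overline Y$ be the surface obtained by contracting the $N_i$. Then $\overline Y=S/\iota$, where $S$ is a $K3$ surface and $\iota$ is a symplectic involution, with eight fixed points. The blow-up of these points is the double cover of $Y$ branched along the $N_i$. A class $D$ on $Y$ orthogonal to $\n$ descends to $\overline Y$, and we write $\widetilde D$ for its pullback to $S$. Thus $\tH^2=4g-4$.

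\begin{definition}
A \emph{half class} is a class $A\in\Pic S$ with $A\cdot\tH=2g-2$ and $A^2=2r-2$.
\end{definition}

\begin{lemma}\label{lem:lattice}
Let $(Y,M,H)$ be any Nikulin surface of genus $g$.
\begin{itemize}
\item[(i)] $\tH$ is $2$-divisible if and only if $Y$ is non-standard.
\item[(ii)] Half classes exist, and every $D\in\Pic S$ with $D\cdot\tH=2g-2$ satisfies $D^2\leq2r-2$.
\item[(iii)] If $\rk\Pic Y=9$, then $D\cdot\tH$ is a positive multiple of $2g-2$ for every curve $D\subset S$. In particular \eqref{star} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $H-N_I$ is $2$-divisible, so is $\tH$. Conversely, a half of $\tH$ is $\iota$-invariant, so it descends to $Y\setminus\bigcup N_i$. Any extension to $Y$ has class in $\frac12H+\n\otimes\mathbb Q$, whence $Y$ is non-standard.

(ii) By the Hodge index theorem $D^2\leq g-1$, with equality only if $\tH=2D$. As $D^2$ is even, the inequality follows from (i). In the non-standard case $\tH/2$ is a half class, and it is the only one.

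Assume that $Y$ is standard. By \cite[1.2, 1.8, 1.10]{vGS} we can write $H^2(S,\ZZ)=U^3\oplus E_8(-1)^2$ in such a way that $\iota^*$ swaps the last two summands and $\tH=(2u,x,x)$. For $y\in E_8(-1)$, set $A=(u,x+y,-y)$. Then $A+\iota^*A=\tH$, so $A$ is orthogonal to the symplectic form, hence algebraic. Moreover,
\[
A\cdot\tH=2g-2,\qquad A^2=g-1+\tfrac12(x+2y)^2.
\]
Every class of $E_8/2E_8$ contains a vector of norm at most $4$, so we can choose $y$ with $A^2\geq g-3$. By parity and the upper bound, $A^2=2r-2$.

(iii) The effective class $D+\iota^*D$ is the pullback of a class on $Y$ orthogonal to $\n$. It is therefore a positive multiple of $\tH$.
\end{proof}

Let $C\in|H|$ be smooth, so that $\tC$ is connected of genus $2g-1$. A half class $A$ satisfies $h^0(A)\geq r+1$ by Riemann--Roch, and $h^0(A-\tH)=0$. Hence
\begin{equation}\label{eq:BN}
H^0(S,A)\hookrightarrow H^0(\tC,\cO_{\tC}(A))\quad\text{and}\quad\cO_{\tC}(A)\in W^r_{2g-2}(\tC).
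\end{equation}

\subsection{The moduli maps and the plan of the proofs}\label{ss:plan}

Fix $g$, the type $\bullet$ and an integer $k\geq1$. Set
\[
L:=kH,\qquad p:=k^2(g-1)+1.
\]
The quadruples $(Y,M,H,C)$ with $C\in|L|$ smooth form an irreducible family $\cP$ of dimension $11+p$, with maps $\chi:\cP\to\cR_p$ and $m:\cP\to\cM_p$. Let $\widetilde Z\subset\cR_p$ and $Z\subset\cM_p$ be the closures of their images, viewed as reduced substacks, and let $\nu$ be the degree of $\widetilde Z\to Z$. We will first describe the fibres of $\chi$, and then compute $\nu$.

Two points in a fibre of $\chi$ give two surfaces $S,S'$ containing the same curve $\tC$, with involutions $\iota,\iota'$ that agree on $\tC$.

\begin{lemma}\label{lem:equiv}
If some isomorphism $\psi:S'\to S$ restricts to the identity of $\tC$, then the two points of $\cP$ coincide.
\end{lemma}

\begin{proof}
The automorphism $\iota\psi\iota'\psi^{-1}$ is symplectic and fixes $\tC$ pointwise. It has finite order, since it preserves a big and nef class. Its differential at a point of $\tC$ has determinant $1$ and an eigenvalue $1$, so it is the identity. Hence $\psi\iota'=\iota\psi$, and $\psi$ descends to the quotients.
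\end{proof}

We call $\cP$ \emph{even} if $k$ is even or $\bullet=ns$, and \emph{odd} otherwise. In the odd case, no class $L+\sum b_iN_i$ with $b_i\in\ZZ$ is $2$-divisible. In the even case we can write
\[
L=2R+N_I=2R'+N_{I'},
\]
with $I,I'$ as in \S\ref{ss:def} if $k$ is odd, and $I=\emptyset$, $I'=\{1,\dots,8\}$ if $k$ is even. Then $\theta:=\cO_C(R)$ and $\theta':=\cO_C(R')=\theta\otimes\eta$ are theta-characteristics. Riemann--Roch on $Y$ gives
\begin{equation}\label{eq:theta}
h^0(\theta)\geq\frac{p+7-|I|}4,\qquad h^0(\theta')\geq\frac{p+7-|I'|}4.
\end{equation}

We call $\cP$ \emph{exceptional} if it is one of the families in the next lemma.

\begin{lemma}\label{lem:exc}
One has:
\begin{itemize}
\item[(i)] $\nu=2^{2g}-1$ if $\bullet=s$, $k=1$ and $g\in\{2,3,4,5,7\}$;
\item[(ii)] $\nu=28$ if $\bullet=ns$ and $(g,k)=(3,1)$;
\item[(iii)] $\nu=495$ if $(g,k)=(2,2)$.
\end{itemize}
\end{lemma}

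\begin{proof}
In case (i), $\chi$ is dominant by \cite{FV}.

In case (ii), $Z$ is the hyperelliptic locus by \cite[\S2]{KLV2}. By \eqref{eq:theta}, $\theta$ is the $g^1_2$ and $\theta'$ is effective, so $\eta$ is a difference of two Weierstrass points. There are $28$ such classes, and the monodromy permutes them transitively.

In case (iii), $\overline Y$ is a double plane branched along a conic $f_2=0$ and a quartic, and $S$ is obtained by adjoining $\sqrt{f_2}$ \cite[\S3]{vGS}. The curve $C$ is the preimage of another conic, and $\eta$ corresponds to the resulting partition $4+8$ of its Weierstrass points. A general set of $4+8$ points on a conic arises in this way, so $\nu=\binom{12}4$.
\end{proof}

For a non-exceptional family one has $k(g-1)\geq3$ and $p\geq5$, and $p=5$ occurs only for $\bullet=ns$, $(g,k)=(5,1)$. If such a family is even, \eqref{eq:theta} gives $h^0(\theta)\geq2$ and $h^0(\theta')\geq2$.

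\section{Reconstructing Nikulin surfaces from Prym curves}\label{sec:recon}

\subsection{A Brill--Noether locus on the double cover}

In \S3.1 and \S3.2 we take $k=1$. Degrees on $S$ are computed with respect to $\tH$, which is ample under \eqref{star}.

\begin{proposition}\label{prop:lift}
Assume \eqref{star} and $r\geq3$, and let $C\in|H|$ be smooth. Then every $B\in W^r_{2g-2}(\tC)$ has $h^0(B)=r+1$ and is the restriction of a half class.
\end{proposition}

\begin{proof}
For a torsion free sheaf $F$ on $S$, write $\rho(F)=\rk F$ and $s(F)=\chi(F)-\rk F$. If $F$ is simple, the inequality $\chi(F,F)\leq2$ reads
\begin{equation}\label{eq:mukai}
\rho(F)\,s(F)\leq\tfrac12c_1(F)^2+1.
\end{equation}

Call a nonzero torsion free sheaf $F$ \emph{good} if it is globally generated off a finite set and $H^2(F)=0$, that is, $\operatorname{Hom}(F,\cO_S)=0$. Nonzero torsion free quotients of good sheaves are good. If $F$ is good, then $F^{\vee\vee}$ is not trivial. It follows that $h^0(F)>\rho(F)$ and that $\det F$ is effective and nontrivial. By \eqref{star}, $\deg F\geq2g-2$.

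Suppose that $F$ is good and not simple. The algebra $\operatorname{End}F$ contains a nontrivial idempotent or a nonzero element of square zero. So there is an endomorphism $\varphi\neq0$ of rank at most $\rho(F)/2$. Let $F_1$ be the saturation of $\im\varphi$, and $F_2=F/F_1$. Both $\im\varphi$ and $F_2$ are good, whence $\deg F\geq4g-4$. If equality holds, then $F_1/\im\varphi$ has finite support, so that $F_1$ and $F_2$ are good of degree $2g-2$. The inequality also shows that good sheaves of degree $2g-2$ are simple.

Let now $B_0\subset B$ be the subsheaf generated by the global sections. Its Lazarsfeld--Mukai bundle $E$ \cite[\S1]{La} sits in an exact sequence
\begin{equation}\label{eq:LM}
0\longrightarrow H^0(B_0)^\vee\otimes\cO_S\longrightarrow E\longrightarrow\omega_{\tC}\otimes B_0^{-1}\longrightarrow0.
\end{equation}
It is good, $H^1(E)=0$, $c_1(E)=\tH$, and
\[
\rho:=\rho(E)=h^0(B)\geq r+1,\qquad s:=s(E)=h^1(B_0)\geq h^1(B)\geq r+1.
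\]
Since $(r+1)^2>4r+1\geq2g-1$, the bundle $E$ is not simple by \eqref{eq:mukai}. The previous paragraph gives an exact sequence
\[
0\longrightarrow E_1\longrightarrow E\longrightarrow E_2\longrightarrow0
\]
with $E_1,E_2$ good and simple of degree $2g-2$. Denote their invariants by $\rho_i,s_i$ and $D_i=c_1(E_i)$; then $\rho_1\leq\rho_2$.

By \eqref{eq:mukai} and Lemma \ref{lem:lattice}(ii), $\rho_is_i\leq\frac12D_i^2+1\leq r$. From $H^1(E)=H^2(E_1)=0$ we get $H^1(E_2)=0$, so $s_2=h^0(E_2)-\rho_2\geq1$. Then $s_2\leq r$, and thus $s_1=s-s_2\geq1$ as well. Therefore
\[
2r+2\leq\rho+s=\sum_i(\rho_i+s_i)\leq\sum_i(\rho_is_i+1)\leq2r+2,
\]
and equality holds throughout. This means that $\rho=s=r+1$, that $D_i^2=2r-2$, and that $\{\rho_i,s_i\}=\{1,r\}$. In particular $\chi(B_0)=0$, so $B_0=B$.

As $\rho_1+\rho_2=r+1$ and $\rho_1\leq\rho_2$, we have $\rho_1=1$. Being saturated, $E_1$ is the line bundle $\cO_S(D_1)$. Since it has no nonzero map to $\cO_S$, sequence \eqref{eq:LM} gives a nonzero map $\cO_{\tC}(D_1)\to\omega_{\tC}\otimes B^{-1}$. Both line bundles have degree $2g-2$, so this map is an isomorphism and $B\simeq\cO_{\tC}(D_2)$.
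\end{proof}

\subsection{Equations of the $K3$ cover}

We write $I_X(j)$ for the space of forms of degree $j$ vanishing on $X$.

\begin{lemma}\label{lem:emb}
Assume \eqref{star} and $r\geq3$. Every half class $A$ embeds $S$ in $\PP^r$ as a projectively normal surface. Its ideal is generated in degrees $\leq e$, where $e=4$ if $r=3$, $e=3$ if $r=4$, and $e=2$ if $r\geq5$. If $r\geq7$, its smooth hyperplane sections have Clifford index at least $3$.
\end{lemma}

\begin{proof}
By \eqref{star}, all members of $|A|$ are integral. Hence $|A|$ is base point free \cite{SD} and contracts no curve. By \cite[\S1]{La}, every line bundle $\xi$ on a smooth member of $|A|$, which has genus $r$, satisfies $h^0(\xi)h^1(\xi)\leq r$. If $h^0(\xi),h^1(\xi)\geq2$, its Clifford index $r+1-h^0(\xi)-h^1(\xi)$ is thus at least $r/2-1$. The lemma now follows from Saint-Donat's theorems \cite[Thms.~6.1 and 7.2]{SD}.
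\end{proof}

Let $\Syz(X)$ be the kernel of $I_X(2)\otimes H^0(\cO(1))\to I_X(3)$. The \emph{quadrics occurring in the linear syzygies} of $X$ are the elements of the smallest subspace $W\subset I_X(2)$ such that $\Syz(X)\subset W\otimes H^0(\cO(1))$.

\begin{lemma}\label{lem:syz}
Let $S$ be a linearly normal smooth $K3$ surface whose hyperplane sections have Clifford index at least $3$, and let $\Gamma$ be a smooth quadric section of $S$. Then the quadrics occurring in the linear syzygies of $\Gamma$ are those of $I_S(2)$. Moreover, $S$ is the only surface that contains $\Gamma$ and has the Hilbert function of $S$.
\end{lemma}

\begin{proof}
We have $I_\Gamma=I_S+(Q)$ for a quadric $Q$. As $I_S$ is prime, $\Syz(\Gamma)=\Syz(S)$. By \cite{Vo,Schr}, applied to a hyperplane section, $I_S$ is generated by quadrics and their relations are generated by linear ones. Every quadric of $I_S(2)$ occurs in a Koszul relation, and hence in the linear syzygies. This is the first claim.

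If $S''\supset\Gamma$ has the Hilbert function of $S$, then
\[
\dim\Syz(S'')\geq h^0(\cO(1))\dim I_S(2)-\dim I_S(3)=\dim\Syz(S).
\]
So the inclusion $\Syz(S'')\subset\Syz(\Gamma)$ is an equality. By the first claim $I_S(2)\subset I_{S''}(2)$, whence $S''=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recon}]
There are finitely many half classes, by the Hodge index theorem. By \eqref{eq:BN}, Proposition \ref{prop:lift} and Lemma \ref{lem:emb}, the set $W^r_{2g-2}(\tC)$ is finite and nonempty, and each of its points $B=\cO_{\tC}(A)$ gives embeddings $\tC\subset S\subset\PP^r$. In the non-standard case $\tH=2A$, and Lemma \ref{lem:syz} describes $S$.

In the standard case, let $e$ be as in Lemma \ref{lem:emb}. We have to show that
\begin{equation}\label{eq:ideal}
I_{\tC}(e)=I_S(e),
\end{equation}
and it suffices to check that $D:=eA-\tH$ is not effective.
\begin{itemize}
\item If $g\geq10$, then $D$ has degree $0$, and $D\neq0$ by Lemma \ref{lem:lattice}(i).
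\item If $g=9$, then $D$ has degree $2g-2$ and $D^2=-10$. By \eqref{star}, an effective divisor of this degree is integral, so its square is at least $-2$.
\item If $g=7$, then $D$ has degree $4g-4$ and $D^2=-8$. By \eqref{star}, an effective divisor with these invariants is twice a $(-2)$-curve. This would make $\tH$ divisible by $2$.
\end{itemize}

Now let $S'\supset\tC$ come from any point of the same fibre of $\chi_g^\bullet$. Pick a half class $A'$ on $S'$ and apply the above to $B=\cO_{\tC}(A')$. Since $h^0(B)=r+1$, the injection $H^0(S',A')\to H^0(B)$ is bijective. So the fixed part of $|A'|$ misses $\tC$. The moving part $|A''|$ is base point free and defines a morphism $\psi:S'\to\PP^r$ that extends the embedding of $\tC$. Its image $S''$ is a surface, because $S'$ cannot dominate $\tC$. Thus $A''$ is big and nef, $(A'')^2=2r-2$, and $h^0(jA'')=h^0(jA)$ for all $j\geq0$.

We claim that $S''=S$. In the standard case, $\dim I_{S''}(e)\geq\dim I_S(e)$ by the projective normality of $S$, and $I_{S''}(e)\subset I_S(e)$ by \eqref{eq:ideal}. The two spaces are then equal, which proves the claim. In the non-standard case,
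\[
\dim I_{S''}(2)\leq\dim I_{\tC}(2)=\tbinom{r-2}2+1<\tbinom{r-1}2,
\]
so $S''$ is not a surface of minimal degree. By \cite{SD}, $\psi$ is then birational onto $S''$, and $S''$ has Hilbert function $j\mapsto h^0(jA'')$. The claim follows from Lemma \ref{lem:syz}.

As $(A'')^2=\deg S$, the morphism $\psi:S'\to S$ is birational, hence an isomorphism. We conclude by Lemma \ref{lem:equiv}.
\end{proof}

\subsection{Irreducibility of the fibres of $\chi$}

From now on $k\geq1$ is arbitrary.

\begin{lemma}\label{lem:cliff}
Assume $\rk\Pic Y=9$, and let $c$ be the Clifford index of the smooth curves in $|\tL|$. If $k=1$ and $g\geq3$, then $c\geq2g-2r-2$. If $p\geq6$, then $c\geq3$.
\end{lemma}

\begin{proof}
By \cite{GL} and \cite[\S8]{Kn}, either $c=p-1$, or $c=D_1\cdot D_2-2$ for some decomposition $\tL=D_1+D_2$ into nonzero effective classes. Only the second case needs an argument. If $k=1$, Lemma \ref{lem:lattice} gives $D_1\cdot D_2=2g-2-D_1^2\geq2g-2r$, and both claims follow. If $k\geq2$ and $p\geq6$, then $\tL^2\geq32$, and we may assume that $d:=D_1\cdot\tL\leq\tL^2/2$. Since $d\geq k(2g-2)\geq6$, the Hodge index theorem gives $D_1\cdot D_2\geq d-d^2/\tL^2>4$.
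\end{proof}

We use the following result of Wahl and Arbarello--Bruno--Sernesi \cite{Wa,ABS2}, in the form given by Ciliberto, Dedieu and Sernesi \cite[\S\S4--5]{CDS}.

\begin{thm}\label{thm:cds}
Let $\Gamma\subset\PP^{\gamma-1}=\{t=0\}\subset\PP^\gamma$ be a canonical curve of genus $\gamma\geq11$ and Clifford index at least $3$, and let $\mathbf f$ be a basis of its quadrics in $\PP^{\gamma-1}$. View an element $v$ of $K:=H^0(\mathcal N_{\Gamma/\PP^{\gamma-1}}(-1))$ as a vector $\mathbf f_v$ of linear forms. There is a unique vector of constants $\mathbf h_v$, depending quadratically on $v$, such that the entries of
\[
\mathbf f+t\,\mathbf f_v+t^2\,\mathbf h_v
\]
generate the ideal of an arithmetically Cohen--Macaulay surface $S_v\subset\PP^\gamma$ with hyperplane section $\Gamma$. Every $K3$ surface in $\PP^\gamma$ with hyperplane section $\Gamma$ equals $S_v$ for a unique $v$.
\end{thm}

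\begin{proposition}\label{prop:irr}
Let $\cP$ be non-exceptional, and let $(Y,M,H,C)\in\cP$ with $\rk\Pic Y=9$. There is a family $\{C\subset Y_v\}_{v\in T}$ of members of $\cP$ inducing $\eta$ on $C$, with $T$ irreducible, that contains every such member of Picard number nine, up to an isomorphism restricting to the identity of $C$. In particular, the general fibre of $\chi$ is irreducible.
\end{proposition}

\begin{proof}
Let $S'\supset\tC$ come from a member of Picard number nine inducing $\eta$.

Assume first that $p\geq6$. By Lemma \ref{lem:cliff}, Theorem \ref{thm:cds} applies to $\Gamma=\tC$. Let $\iota$ act naturally on $H^0(\omega_{\tC})$ and trivially on $t$. By uniqueness, $\iota(S_v)=S_{\iota v}$. Since $\iota'$ is symplectic, it acts trivially on the first term of the residue sequence
\[
0\longrightarrow H^0(\omega_{S'})\longrightarrow H^0(\omega_{S'}(\tC))\longrightarrow H^0(\omega_{\tC})\longrightarrow0.
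\]
The curve $\tC$ is ample on $S'$ and not hyperelliptic, so it is very ample. An equivariant splitting of the sequence thus identifies $(S',\iota')$ with $(S_v,\iota)$ for some $v\in K^\iota$. We let $T\subset K^\iota$ be the open subset over which the flat family $\{S_v\}$ is smooth.

Assume now that $p=5$, so that $\bullet=ns$, $k=1$ and $r=3$. By Proposition \ref{prop:lift}, $W^3_8(\tC)$ is a single point. It defines an embedding $\tC\subset\PP^3$ in which $\iota$ acts linearly. By Lemma \ref{lem:emb}, $S'$ is a $\iota$-stable smooth quartic containing $\tC$. Its equation is invariant, because an anti-invariant quartic contains the fixed locus of $\iota$ in $\PP^3$, which is infinite. We let $T$ be the set of smooth quartics through $\tC$ with invariant equation.

In both cases $T$ is irreducible and parametrizes $K3$ surfaces with an involution that extends the one on $\tC$. By connectedness, all these involutions are symplectic, and the divisibility of $C$ and the type of the quotient are constant along $T$. So the quotients belong to $\cP$.

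The last assertion follows, since the points of Picard number nine are dense in every component of a very general fibre of $\chi$.
\end{proof}

\subsection{Multiples of the polarization}

\begin{proposition}\label{prop:mult}
Let $k\geq2$. The map $\chi$ has positive dimensional fibres in the eight cases of Theorem \ref{thm:mult}, and it is generically injective in all the others.
\end{proposition}

\begin{proof}
For $(g,k)=(2,2)$ we have $\dim\cP=16>\dim\cR_5$. We exclude this case and take $Y$ of Picard number nine. Write $\tL=nh$, where $(h,n)=(\tH,k)$ in the standard case and $(h,n)=(\tH/2,2k)$ in the non-standard one. The ring $\mathsf R=\bigoplus_jH^0(S,jh)$ has generators and relations in degrees $\leq e$, with $e$ as follows:
\[
\begin{array}{c|c|l|c}
\bullet&g&\text{model of }S&e\\ \hline
ns&3&\{w^2=f_6\}\subset\PP(1,1,1,3)&6\\
ns&5&\text{quartic in }\PP^3&4\\
s&2&\{f_2=0,\ w^2=f_4\}\subset\PP(1,1,1,1,2)&4\\
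s&3&\text{intersection of three quadrics in }\PP^5&2\\
s&4&\text{intersection of type }(1,1),(2,2)\text{ in }\PP^2\times\PP^2&2\\ \hline
ns&7&\text{intersection of type }(2,3)\text{ in }\PP^4&3\\
ns&\geq9&\text{intersection of quadrics}&2\\
s&\geq5&\text{intersection of quadrics}&2
\end{array}
\]
The first five models are described in \cite[\S3]{vGS}. The other rows follow from Lemmas \ref{lem:emb} and \ref{lem:cliff} and from \cite{SD}.

Let $S'$, with class $h'$ and ring $\mathsf R'$, be another member of Picard number nine of the family $T$ of Proposition \ref{prop:irr}. The line bundle $\xi=\cO_{\tC}(h)$ is an $n$-th root of $\omega_{\tC}$, so it is constant along $T$. Since $H^1(S,jh)=0$ for all $j$, and likewise on $S'$, restriction gives isomorphisms
\begin{equation}\label{eq:trunc}
\mathsf R_j\simeq H^0(\tC,\xi^j)\simeq\mathsf R'_j\qquad\text{for }j<n.
\end{equation}
If $e<n$, they extend to an isomorphism $\mathsf R\simeq\mathsf R'$, and so give an isomorphism $S'\simeq S$ that is the identity on $\tC$. If $\bullet=s$, $k=2$ and $g\geq5$, then $\tC$ is a quadric section of both $S$ and $S'$ in the same projective space, and $S'=S$ by Lemmas \ref{lem:cliff} and \ref{lem:syz}. In all these cases $\chi$ is generically injective by Lemma \ref{lem:equiv}.

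The cases left are the other seven of Theorem \ref{thm:mult}. They belong to the first five rows of the table and have $n\leq e$, and $\mathsf R$ is generated in degrees $<n$. Linearize $h$ so that the equation $F\in\mathsf R_n$ of $\tC$ and some nonzero $x\in\mathsf R_1$ are invariant, and lift $F$ to an invariant form.

In each case $S$ is cut on a $\iota$-stable threefold $X$ by an invariant form $P$ of degree $e$. This is clear for the two double covers, and it was seen above for the quartic. For $\bullet=s$, $g=3$, there are $13$ independent invariant quadrics on $\PP^5$, while $h^0(Y,2H)=10$. For $g=4$, the involution swaps the two factors, the divisor $X$ of type $(1,1)$ is symmetric, and it carries $15$ independent symmetric forms of type $(2,2)$, while $h^0(Y,2H)=14$.

The surfaces
\[
S_a=X\cap\{P+a\,x^{e-n}F=0\},\qquad a\in\CC,
\]
are distinct and $\iota$-stable, and they contain $\tC$. For small $a$ they define points of one fibre of $\chi$. By \eqref{eq:trunc}, an isomorphism $S_a\to S_b$ that is the identity on $\tC$ preserves all coordinates, so $a=b$. As $\tC$ has finitely many automorphisms, the fibre is infinite.
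\end{proof}

\section{Monodromy of Nikulin sections}\label{sec:mon}

In this section and in \S\S5.1--5.3, the family $\cP$ is non-exceptional.

Choose a smooth dense open substack $Z^\circ\subset Z$ such that $h^0$ is locally constant on the \'etale cover of theta-characteristics over $Z^\circ$. Fix a very general $(Y,M,H,C)\in\cP$, so that $\rk\Pic Y=9$ and $[C]\in Z^\circ$. Set
\[
V:=\Pic^0(C)[2]\simeq H_1(C,\FF_2),
\]
with its symplectic form. Theta-characteristics correspond, compatibly with monodromy, to the quadratic forms on $V$ with this polar form, by means of $q_\kappa(v)=h^0(\kappa\otimes v)+h^0(\kappa)\bmod2$ \cite{Mum1}.

Let $G\subset\Sp(V)$ be the monodromy group of $Z^\circ$. The map $\cR_p\to\cM_p$ is finite \'etale and $\widetilde Z$ is irreducible, so
\begin{equation}\label{eq:orbit}
\{\eta'\in V:(C,\eta')\in\widetilde Z\}=G\eta,\qquad\nu=|G\eta|.
\end{equation}
Let $U\subset|L|$ be the locus of smooth curves and $G_0\subset\Sp(V)$ its monodromy group. The group $\pi_1(U)$ is generated by loops in the dense open subset that maps to $Z^\circ$. Hence $G_0\subset G$.

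\subsection{The monodromy of the linear system}

By Lemma \ref{lem:lattice}(iii), every irreducible curve on $Y$ other than the $N_i$ has $L$-degree at least $k(g-1)\geq3$. Also, $L$ is not twice a class of square $2$. By \cite{SD}, $|L|$ embeds $\overline Y$ in $\PP^p$. The complement of $U$ therefore has nine irreducible components.
\begin{itemize}
\item The dual hypersurface $\overline Y{}^\vee$. Its general point is a curve with a single node. A meridian acts on $V$ as the transvection $T_\delta(v)=v+\langle v,\delta\rangle\delta$, where $\delta$ is the vanishing cycle.
\item For each $i$, the hyperplane of curves containing $N_i$. Its general point is $N_i+D$, with $D$ smooth and meeting $N_i$ transversally at two points. The two vanishing cycles are homologous up to sign. So a meridian acts on $H_1(C,\ZZ)$ as the square of a transvection, and trivially on $V$.
\end{itemize}
The one-nodal curves and the curves $D$ are irreducible, because the members of $|L|$ are $2$-connected \cite[Lemma 3.7]{SD}.

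Let $\Delta\subset V$ be the set of vanishing cycles of $\overline Y{}^\vee$. Meridians generate $\pi_1(U)$, and those of one component are conjugate. Hence $G_0$ is generated by the $T_\delta$ with $\delta\in\Delta$, and $\Delta$ is a single $G_0$-orbit.

\begin{lemma}\label{lem:inv}
The only torsion line bundles on $C$ fixed by $\pi_1(U)$ are $\cO_C$ and $\eta$. In particular, $\Delta$ spans the hyperplane $\eta^\perp$. If $\cP$ is odd, no theta-characteristic is fixed by $\pi_1(U)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a fixed line bundle with $\xi^n\simeq\omega_C^\varepsilon$, where either $\varepsilon=0$ and $n\geq1$, or $(n,\varepsilon)=(2,1)$. Blow up the base points of a general pencil through $C$, obtaining a fibration $Y'\to\PP^1$ with exceptional sections $E_j$. Then $\xi$ defines a rational point of the Picard scheme of the generic fibre. As there is a section, this point comes from a class $D+\sum a_jE_j$ on $Y'$, with $D\in\Pic Y$.

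By the description of the singular fibres, the classes that are trivial on the generic fibre are generated by $L-\sum E_j$ and the $N_i$. Since $K_{Y'}=\sum E_j$, there are integers $b,b_i$ with
\[
n\Bigl(D+\sum a_jE_j\Bigr)-\varepsilon\sum E_j=b\Bigl(L-\sum E_j\Bigr)+\sum b_iN_i.
\]
So $b=\varepsilon-na_j$ for all $j$, and the class $D':=D+a_1L$ satisfies
\[
\xi\simeq\cO_C(D'),\qquad nD'=\varepsilon L+\sum b_iN_i.
\]
If $\varepsilon=1$, then $\cP$ is even. If $\varepsilon=0$, then $D'\in\n$, so $\xi\in\{\cO_C,\eta\}$. Finally, $\Delta^\perp=V^{G_0}=\langle\eta\rangle$.
\end{proof}

\begin{lemma}\label{lem:short}
If $\cP$ is even, then $\eta$ is a sum of at most $(p-1)/2$ elements of $\Delta$.
\end{lemma}

\begin{proof}
Set $A=\tL/2$, an ample class with $A^2=p-1$. Let $D\in|A|$ be general, and write its equation as a sum $s_++s_-$ of eigenvectors of $\iota$. We claim that $D$ is smooth, misses the fixed points, and that $D\cap\iota D=\{s_+=s_-=0\}$ is finite and reduced.

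By Lemma \ref{lem:lattice} and \cite{SD}, $A$ is very ample unless $\bullet=ns$ and $(g,k)=(3,2)$. When $A$ is very ample, the base points of the two eigenspaces of $H^0(A)$ are fixed points of $\iota$, and the claim follows from Bertini's theorem. In the remaining case $S$ is a double plane, $A$ is the pullback of $\cO(2)$, and $\iota$ acts on the plane by changing the sign of $x_0$ \cite[3.2]{vGS}. Then $s_-=x_0\,\ell(x_1,x_2)$ has a reduced divisor and $s_+$ moves without base points, so Bertini's theorem applies again.

The image $C_0$ of $D$ in $Y$ is thus a member of $|L|$ that misses the $N_i$ and whose singularities are $(p-1)/2$ nodes. Each node determines a local branch of $\overline Y{}^\vee$, so the corresponding vanishing cycles on a nearby smooth curve lie in $\Delta$. The double cover is trivial over the smooth locus of $C_0$, where $D$ gives a section. On the nearby curve it is therefore trivial outside the vanishing circles. By Poincar\'e duality, $\eta$ is in the span of their classes.
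\end{proof}

\subsection{The monodromy of the Nikulin locus}

We recall McLaughlin's theorem \cite{McL} for $\dim V=2p\geq10$. An irreducible subgroup of $\Sp(V)$ generated by transvections is $\Sp(V)$, or the orthogonal group $\mathrm O(q)$ of a quadratic form with the given polar form, or one of the symmetric groups $\mathfrak S_{2p+1}\subset\mathfrak S_{2p+2}$. In the last case, $V$ is the space of even subsets of a set $\Omega$ with $2p+2$ elements, modulo complementation. The transvections in the group are then the transpositions $(ab)=T_{\{a,b\}}$.

\begin{proposition}\label{prop:big}
Assume that $\nu>1$. If $\cP$ is odd, then $G=\Sp(V)$. If $\cP$ is even, then $G$ contains $\mathrm O(q_\theta)$ or $\mathrm O(q_{\theta'})$.
\end{proposition}

\begin{proof}
Let $W\subset V$ be a $G_0$-stable subspace. If $W$ is not orthogonal to some $\delta\in\Delta$, then it contains $\delta$, and hence all of $\Delta$. By Lemma \ref{lem:inv}, either $W\subset\langle\eta\rangle$ or $W\supset\eta^\perp$.

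By \eqref{eq:orbit} there is $\gamma\in G$ with $\gamma\eta\neq\eta$. Let $G_1\subset G$ be generated by $G_0$ and $\gamma G_0\gamma^{-1}$. A $G_1$-stable subspace satisfies the above alternative for both $\eta$ and $\gamma\eta$, so it is $0$ or $V$. Thus McLaughlin's theorem applies to $G_1$.

Suppose that $G_1$ is a symmetric group. Then $\Delta$ is a set of pairs in $\Omega$, permuted transitively by the group generated by the corresponding transpositions. So it consists of all pairs in some subset $J\subset\Omega$. Since $\Delta$ spans $\eta^\perp$, we have $|J|=2p$, and $\eta$ is the class of $J$. In particular, $\eta$ is not a sum of fewer than $p$ elements of $\Delta$. For even $\cP$ this contradicts Lemma \ref{lem:short}. Furthermore, $G_0$ fixes a point $o\in\Omega\setminus J$. Identifying $V$ with the even subsets $X$ of $\Omega\setminus\{o\}$, we see that $G_0$ preserves the quadratic form $X\mapsto|X|/2\bmod2$. For odd $\cP$ this contradicts Lemma \ref{lem:inv}.

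Suppose that $G_1=\mathrm O(q)$. Then $q$ is fixed by $G_0$, so $\cP$ is even. Two $G_0$-invariant theta-characteristics differ by an element of $V^{G_0}=\langle\eta\rangle$. Hence $q\in\{q_\theta,q_{\theta'}\}$.

The only other possibility is $G_1=\Sp(V)$.
\end{proof}

\section{Recovering the double cover from the curve}\label{sec:eta}

We now exclude the groups of Proposition \ref{prop:big}.

\subsection{Even families}

The following fact is classical.

\begin{lemma}\label{lem:thetafn}
Let $\Gamma$ be a smooth curve of genus $p\geq1$. For every line bundle $\xi$ of degree at most $p-1$, there is $v\in\Pic^0(\Gamma)[2]$ with $h^0(\xi\otimes v)=0$. Moreover, $\Gamma$ has a theta-characteristic with $h^0=0$ and one with $h^0=1$.
\end{lemma}

\begin{proof}
We may assume that $\deg\xi=p-1$. The $2^{2p}$ functions $\vartheta[\epsilon](2z)$ with half-integer characteristics form a basis of the very ample system $|4\Theta|$ on the Jacobian \cite[Ch.~II, \S1]{Mum2}. They have no common zero. This proves the first claim and gives a theta-characteristic without sections. They also separate tangent vectors at the origin, so some odd one has nonzero differential there. By Riemann's singularity theorem, the corresponding theta-characteristic has $h^0=1$.
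\end{proof}

\begin{proposition}\label{prop:even}
If $\cP$ is even and non-exceptional, then $\nu=1$.
\end{proposition}

\begin{proof}
Assume that $\nu>1$. After possibly exchanging $\theta$ and $\theta'$, we have $G\supset\mathrm O(q_\theta)$. By Witt's theorem, this group is transitive on the nonzero $v\in V$ with $q_\theta(v)=q_\theta(\eta)$. So every theta-characteristic with the parity of $\theta'$ either equals $\theta$ or lies in $G\theta'$. By \eqref{eq:theta} and the choice of $Z^\circ$, all of them have $h^0\geq2$. This contradicts Lemma \ref{lem:thetafn}.
\end{proof}

\subsection{A degeneration to flag curves}\label{ss:flag}

A \emph{flag curve} of genus $g$ is a smooth rational curve with $g$ smooth elliptic tails attached at distinct points.

\begin{lemma}\label{lem:flag}
If $\bullet=s$, $k=1$ and $g\geq3$, the closure of $Z$ in $\overline{\cM}_g$ contains a flag curve.
\end{lemma}

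\begin{proof}
Let $Y_0$ be a general elliptic $K3$ surface with a zero section $\sigma$ and a section of order two, and let $f$ be the class of a fibre. It has eight fibres of type $I_2$. Their components $N_1,\dots,N_8$ disjoint from $\sigma$ have $2$-divisible sum, and $\Pic Y_0=\langle\sigma,f\rangle\oplus\n$ \cite[\S4]{vGS}. The class $H_0=\sigma+gf$ is nef, primitive and orthogonal to $\n$, and $H_0^2=2g-2$. It makes $Y_0$ a standard Nikulin surface of genus $g$.

The union of $\sigma$ and $g$ distinct smooth fibres is a flag curve in $|H_0|$. As $h^1(H_0)=0$, it deforms along every deformation of $(Y_0,H_0)$. It is therefore a limit of smooth curves on general standard Nikulin surfaces.
\end{proof}

\begin{proposition}\label{prop:std}
If $\bullet=s$, $k=1$, and $g=6$ or $g\geq8$, then $\nu=1$.
\end{proposition}

\begin{proof}
Assume that $\nu>1$. Then $G=\Sp(V)$, so $\widetilde Z$ is the whole preimage of $Z$ in $\cR_g$. By \eqref{eq:BN} and semicontinuity, every connected \'etale double cover of every curve in $Z$ carries a $g^r_d$, where $d=2g-2$ and $r=\lfloor g/2\rfloor$.

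Take a family of curves in $Z$ that degenerates over a disc to a flag curve $C_0$. Let $\tC_0\to C_0$ be an \'etale double cover that is nontrivial on exactly one tail. It extends to the family, so $\tC_0$ carries a possibly crude limit $g^r_d$ \cite[\S2]{EH}. The curve $\tC_0$ is of compact type. It consists of an elliptic curve $E$ and two rational curves $P_1,P_2$, attached to $E$ at points $x_1,x_2$, with $g-1$ elliptic tails on each $P_i$.

Set $w_0=(r+1)(d-r)$. The weight of a vanishing sequence $a_0<\dots<a_r$ is $\sum(a_i-i)$. At each node, the weights of the two aspects add up to at least $w_0$.
\begin{itemize}
\item On an elliptic tail one has $a_r\leq d$ and $a_{r-1}\leq d-2$, so the weight is at most $w_0-r$. Hence the aspects on $P_1$ and $P_2$ have weight at least $r$ at each of the $2g-2$ points where a tail is attached.
\item On $E$ one has $a_i(x_1)+a_{r-i}(x_2)\leq d$ for all $i$, so the weights at $x_1$ and $x_2$ add up to at most $w_0$. Hence the weights of $P_1$ at $x_1$ and of $P_2$ at $x_2$ add up to at least $w_0$.
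\end{itemize}
By Pl\"ucker's formula, the total weight on each $P_i$ is $w_0$. Thus $2w_0\geq w_0+(2g-2)r$, that is,
\[
r(r+1)\leq2g-2.
\]
This is false for $g=6$ and for $g\geq8$.
\end{proof}

The last inequality holds exactly for $g\in\{2,3,4,5,7\}$, the genera in which $\chi_g^s$ is dominant.

\subsection{Odd multiples}

\begin{proposition}\label{prop:odd}
If $\bullet=s$ and $k\geq3$ is odd, then $\nu=1$.
\end{proposition}

\begin{proof}
Assume that $\nu>1$, so that $G=\Sp(V)$. The line bundle $\lambda=\cO_C(H)$ is a $k$-th root of $\omega_C$. Let $\Sigma$ be the orbit of the pair $(\eta,\lambda)$ under $\pi_1(Z^\circ)$. It is the fibre over $C$ of a connected finite cover of $Z^\circ$ dominated by $\cP$. As $C$ is very general, each $(\eta',\lambda')\in\Sigma$ equals $(\cO_C(M'),\cO_C(H'))$ for some $(Y',M',H',C)\in\cP$ of Picard number nine. Since $\chi(Y',H'-M')=g-1>0$, the bundle $\lambda'\otimes\eta'$ is effective.

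A $k$-th root of $\omega_C$ is constant along the family of Proposition \ref{prop:irr}, so $\eta'$ determines $\lambda'$. Hence the projection $\Sigma\to V\setminus\{0\}$ is an equivariant bijection.

Fix $(\eta',\lambda')\in\Sigma$ and set $\tau=\lambda'\otimes\lambda^{-1}\in\Pic^0(C)[k]$. Let $\mu\in\pi_1(U)$ be a meridian, represented by a loop that maps to $Z^\circ$. Then $\mu^2$ acts trivially on $V$, hence on $\Sigma$, and so it fixes $\tau$. Also $\mu^k$ acts trivially on $\Pic^0(C)[k]$, because $\mu$ acts on $H_1(C,\ZZ)$ as a power of a transvection. As $k$ is odd, $\mu$ fixes $\tau$. By Lemma \ref{lem:inv}, $\tau$ is trivial, since its order is odd.

Thus $\lambda\otimes v$ is effective for every nonzero $v\in V$, and so is $\lambda$ itself. As $\deg\lambda=(2p-2)/k\leq p-1$, this contradicts Lemma \ref{lem:thetafn}.
\end{proof}

\subsection{Conclusion of the proofs}

By Propositions \ref{prop:even}, \ref{prop:std} and \ref{prop:odd}, every non-exceptional family has $\nu=1$. For such a family, the general fibre of $m$ is therefore a general fibre of $\chi$, and it is irreducible by Proposition \ref{prop:irr}. For an exceptional family, the value of $\nu$ is given by Lemma \ref{lem:exc}. The general fibre of $m$ is then disconnected, since the automorphisms of a general curve of $Z$ act trivially on its $2$-torsion line bundles.

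\begin{proof}[Proof of Theorem \ref{thm:stein}]
This is the case $k=1$ of the above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bir}]
For $g\geq9$ in the standard case, and for $g\geq13$ in the non-standard one, $\chi_g^\bullet$ is generically injective by Theorem \ref{thm:recon} and Lemma \ref{lem:lattice}(iii). As $\nu=1$, the map $m_g^{\n,\bullet}$ is generically injective too, hence birational onto its image.

Conversely, $m_g^{\n,s}$ has positive dimensional fibres for $g\leq6$, because $11+g>3g-3$, and for $g=8$ by \cite[Thm.~1.1]{KLV1}. For $g=7$ its general fibre is disconnected. The map $m_g^{\n,ns}$ has positive dimensional fibres for $g\leq11$ by \cite[Thm.~1.1]{KLV2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The only exceptional family with $k\geq2$ is $(g,k)=(2,2)$. This gives the irreducibility statement, and the rest follows from Proposition \ref{prop:mult}.
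\end{proof}

\end{document}
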